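\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, bm, fullpage}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\cm}{\mathsf{CM}(R)}
\newcommand{\lcm}{\varinjlim\mathsf{CM}(R)}
\newcommand{\lperp}[1]{{}^{\perp_{\infty}}#1}
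\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\x}{\bm{x}}

\begin{document}

\title{Balanced big Cohen-Macaulay modules, cotilting and the Cousin complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bird proved that, over a Cohen-Macaulay local ring with a canonical module, the direct limits of maximal Cohen-Macaulay modules form a cotilting class. He also found its characteristic sequence and showed that its cotilting modules are balanced big Cohen-Macaulay. We give a short proof of this theorem, and of the structure theorem of Holm on which it rests, using one exact sequence and textbook homological algebra.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a Cohen-Macaulay local ring with a canonical module. The theorem of Govorov and Lazard, that flat modules are direct limits of finitely generated free modules, has an analogue for the class $\cm$ of maximal Cohen-Macaulay modules. Holm showed in \cite{holm} that a module $M$ lies in the direct limit closure $\lcm$ exactly when every system of parameters is a weak $M$-sequence. In \cite{bird}, Bird placed this class within cotilting theory by proving the following.

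\begin{thm*}[Theorem \ref{main}]
Let $d=\dim R$. Then $\lcm$ is a $d$-cotilting class, and the $i$-th term of its characteristic sequence is the set of primes of height at most $i$. The cotilting modules that induce it are all balanced big Cohen-Macaulay, and it is least among the cotilting classes that contain every balanced big Cohen-Macaulay module.
\end{thm*}

The proof in \cite{bird} takes Holm's theorem as its starting point, and both arguments pass through the theory of Gorenstein flat modules over the trivial extension of $R$ by its canonical module. Bird then applies a general recognition theorem for cotilting classes and the classification of \cite{apst}.

Later work gives other routes, which have the advantage of not needing a canonical module. Dey, Hrbek and Le Gros \cite[Lemma 2.2, Remark 2.3]{dhl} identify $\lcm$ with the modules of restricted flat dimension zero. Their deduction is brief, but it rests on the theorem of Angeleri H\"ugel and Trlifaj that describes direct limit closures as double Tor-orthogonal classes \cite[Theorem 2.3]{at}, and on the theory of restricted dimensions in \cite{cff}. Hrbek, Nakamura and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Corollaries 4.9, 5.9]{hns} use silting theory in the derived category to construct explicit tilting and cotilting modules for the height filtration; see also \cite[\S 5]{hl}.

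The proof given here needs none of these results. It uses no cotorsion pairs, purity, Gorenstein or restricted dimensions, or classification theorem. Everything is read off from the Cousin complex
\[
0\to R\to T^{0}\to\cdots\to T^{d}\to 0.
\]
If $N$ is finitely generated, then truncating a free resolution of $N\otimes_{R}T^{\bullet}$ produces a maximal Cohen-Macaulay module $X$. If the sequence stays exact after tensoring with $M$, then naturality makes every map $N\to M$ factor through $X$. This is Lemma \ref{key}, and Holm's theorem follows at once. The Matlis dual of the same sequence provides a cotilting module, whose axioms can be checked directly.

Several ingredients have earlier sources. The Cousin complex of a ring was studied by Sharp \cite{sharp69}, who also characterised balanced big Cohen-Macaulay modules by the exactness of a Cousin complex \cite{sharp82}. The use of duality to show that Cousin cohomology is finitely generated appears in work of Dibaei and Tousi \cite{dt}. Truncating free resolutions of complexes to obtain maximal Cohen-Macaulay modules is familiar from Buchweitz \cite{buch}, and $\bigoplus_{h}T^{h}$ is the tilting module of \cite{hns}. The contribution of this note is the factorisation argument of Lemma \ref{key} and the direct proof built around it.

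\section{Preliminaries}
Throughout, $(R,\m,k)$ is a Cohen-Macaulay local ring of dimension $d$ with canonical module $\omega$, and $E=E(k)$ is the injective hull of $k$. All functors are taken over $R$. For a module $C$, we write $\Prod(C)$ for the summands of products of copies of $C$, and $\lperp{C}$ for the modules $M$ with $\Ext^{j}(M,C)=0$ for all $j>0$.

\begin{defn}\label{cotilt}
A module $C$ is \emph{$n$-cotilting} if
\begin{enumerate}
\item its injective dimension is $n<\infty$;
\item $C^{\kappa}\in\lperp{C}$ for every cardinal $\kappa$;
\item every injective cogenerator has a finite resolution by modules in $\Prod(C)$.
\end{enumerate}
In this case $\mathcal{C}=\lperp{C}$ is the \emph{$n$-cotilting class induced by $C$}.
\end{defn}

For such a class and $i\geq 0$, put
\[
\mathcal{C}_{(i)}=\{M:\Ext^{j}(M,C)=0\text{ for all }j>i\}.
\]
By dimension shifting, $M\in\mathcal{C}_{(i)}$ if and only if an $i$-th syzygy of $M$ lies in $\mathcal{C}$, so $\mathcal{C}_{(i)}$ does not depend on the choice of $C$. The \emph{characteristic sequence} of $\mathcal{C}$ is $(\Ass\mathcal{C}_{(0)},\dots,\Ass\mathcal{C}_{(n-1)})$, where $\Ass\mathcal{C}_{(i)}$ is the set of primes associated to some member of $\mathcal{C}_{(i)}$. This is the invariant by which cotilting classes are classified in \cite{apst}; we need only its definition.

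A sequence $\x=x_{1},\dots,x_{h}$ in $\m$, possibly empty, is a \emph{weak $M$-sequence} if each $x_{i}$ acts injectively on $M/(x_{1},\dots,x_{i-1})M$. It is an \emph{$M$-sequence} if also $M\neq\x M$. A module $M$ is \emph{balanced big Cohen-Macaulay} if every system of parameters of $R$ is an $M$-sequence. We set $\depth M=\inf\{j:\Ext^{j}(k,M)\neq 0\}$, which may be infinite, and $\cm$ consists of the finitely generated modules of depth at least $d$.

We now list the standard facts that will be used. As $R$ is Cohen-Macaulay, the $R$-sequences are the initial segments of systems of parameters, and they are weak sequences on every module in $\cm$. A prime of height $h$ is minimal over some $R$-sequence of length $h$; for all this see \cite[\S 2.1]{bh}. If $\x$ is an $R$-sequence of length $h$, the Koszul complex is a free resolution of $R/(\x)$ of length $h$. It gives
\begin{equation}\label{koszul}
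\Tor_{h}(R/(\x),M)\simeq(0:_{M}\x)\quad\text{and}\quad\Ext^{h}(R/(\x),M)\simeq M/\x M
\end{equation}
for all $M$, and shows that $\Tor_{j}(R/(\x),M)=0$ for $j>0$ if $\x$ is a weak $M$-sequence \cite[\S 1.6]{bh}.

The canonical module lies in $\cm$ and satisfies $\Hom(\omega,\omega)\simeq R$ and $\Ext^{j}(\omega,\omega)=0$ for $j>0$. It localises to a canonical module at each prime, so its minimal injective resolution $I^{\bullet}$ has $I^{h}=\bigoplus_{\hgt\p=h}E(R/\p)$; see \cite[3.2.9, 3.3.5, 3.3.10]{bh}. If $\p$ is minimal over an $R$-sequence $x_{1},\dots,x_{h}$, then local duality over $R_{\p}$ and the Koszul description of local cohomology \cite[3.5.9, 3.5.6]{bh} give
\begin{equation}\label{duality}
\Hom(\omega,E(R/\p))\simeq H^{h}_{\p R_{\p}}(R_{\p})\simeq\varinjlim_{t}\,\bigl(R/(x_{1}^{t},\dots,x_{h}^{t})\bigr)_{\p}.
\end{equation}

The remaining three facts hold over any commutative noetherian ring. First, for $N$ finitely generated, $A$ arbitrary and $J$ injective, the natural evaluation map is an isomorphism
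\begin{equation}\label{eval}
N\otimes\Hom(A,J)\simeq\Hom(\Hom(N,A),J),
\end{equation}
since both sides are right exact in $N$ and they agree at $R$. When $A$ is injective too, the right side is exact in $N$, so $\Hom(A,J)$ is flat.

Second, let $W$ be a complex in degrees $0,\dots,d$ with finitely generated cohomology. Then there is a quasi-isomorphism $P\to W$, where $P$ is a complex of finitely generated free modules in degrees at most $d$ \cite[III.12.3 and its proof]{hart}. Chain maps out of such a $P$ lift along quasi-isomorphisms up to homotopy \cite[\S 10.4]{weibel}.

Third, we use Lenzing's formal criterion \cite[2.1]{lenzing}, as Holm does. Let $\mathcal{X}$ be a class of finitely generated modules closed under finite direct sums and summands. Then $M\in\varinjlim\mathcal{X}$ if and only if each map from a finitely generated module to $M$ factors through a member of $\mathcal{X}$.

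\section{Cotilting with the Cousin complex}
Define
\[
T^{\bullet}=\Hom(\omega,I^{\bullet}),\qquad I=\bigoplus_{h=0}^{d}I^{h},\qquad T=\Hom(\omega,I)=\bigoplus_{h=0}^{d}T^{h}.
\]
Thus $T^{h}$ is the direct sum of the modules \eqref{duality} over the primes of height $h$. The cohomology of $T^{\bullet}$ is $\Ext^{*}(\omega,\omega)$, so we have an exact sequence
\begin{equation}\label{cousin}
0\to R\to T^{0}\to T^{1}\to\cdots\to T^{d}\to 0.
\end{equation}
This is the Cousin complex of $R$, though we use only the description just given. Tensoring it with a module $M$ yields a chain map $\eta_{M}\colon M\to M\otimes T^{\bullet}$, natural in $M$.

\begin{lem}\label{key}
If $\eta_{M}$ is a quasi-isomorphism, then every map $f\colon N\to M$ with $N$ finitely generated factors through a module in $\cm$.
\end{lem}

\begin{proof}
Put $W=N\otimes T^{\bullet}$. By \eqref{eval} we have $W\simeq\Hom(\Hom(N,\omega),I^{\bullet})$, so the modules $H^{h}(W)\simeq\Ext^{h}(\Hom(N,\omega),\omega)$ are finitely generated. Choose a quasi-isomorphism $\pi\colon P\to W$, with $P$ a complex of finitely generated free modules in degrees at most $d$, and set
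\[
X=\coker(P^{-1}\to P^{0}).
\]

We first show that $X\in\cm$. The mapping cone of $\pi$ is exact, which gives an exact sequence
\[
0\to X\to P^{1}\oplus W^{0}\to\cdots\to P^{d}\oplus W^{d-1}\to W^{d}\to 0.
\]
For $h<d$, the module $W^{h}$ is a direct sum of $R_{\p}$-modules with $\p\neq\m$. Some element of $\m$ acts invertibly on each summand, so $\Ext^{*}(k,W^{h})=0$. Hence the $d$ middle terms have depth at least $d$. Any exact sequence $0\to A\to B\to B/A\to 0$ has $\depth A\geq\min\{\depth B,1+\depth B/A\}$, and applying this $d$ times from the right gives $\depth X\geq d$.

Now let $u\colon N\to X$ be the composite
\[
N\xrightarrow{\ H^{0}(\eta_{N})\ }H^{0}(W)\xrightarrow{\ H^{0}(\pi)^{-1}\ }H^{0}(P)\subseteq X.
\]
As $\eta_{M}$ is a quasi-isomorphism, there is a chain map $g\colon P\to M$ with $\eta_{M}g$ homotopic to $(f\otimes T^{\bullet})\pi$. The component $g^{0}$ vanishes on the image of $P^{-1}$, so it induces a map $v\colon X\to M$ extending $H^{0}(g)$. Taking $H^{0}$ and using the naturality of $\eta$, we get
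\[
H^{0}(\eta_{M})\,vu=H^{0}(f\otimes T^{\bullet})\,H^{0}(\eta_{N})=H^{0}(\eta_{M})\,f.
\]
Since $H^{0}(\eta_{M})$ is invertible, $f=vu$.
\end{proof}

We can now describe $\lcm$. The equivalence of the first three conditions below is due to Holm \cite{holm}. The fourth closes the cycle of implications and will also supply the cotilting module.

\begin{prop}\label{class}
For an $R$-module $M$, the following are equivalent:
\begin{enumerate}
\item $M\in\lcm$;
\item each system of parameters is a weak $M$-sequence;
\item $\Tor_{j}(R/(\x),M)=0$ for each $R$-sequence $\x$ and each $j>0$;
\item $\Tor_{j}(T,M)=0$ for each $j>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (2) holds on $\cm$ and is preserved by direct limits, so (1) implies (2). The Koszul complex shows that (2) implies (3). As Tor commutes with localisation, direct limits and direct sums, (3) implies (4) by \eqref{duality}.

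Assume (4). Break \eqref{cousin} into short exact sequences $0\to Z^{h}\to T^{h}\to Z^{h+1}\to 0$, with $Z^{0}=R$ and $Z^{d}=T^{d}$. By descending induction on $h$ we have $\Tor_{j}(Z^{h},M)=0$ for all $j>0$, so these sequences stay exact after tensoring with $M$. Thus $\eta_{M}$ is a quasi-isomorphism, and (1) follows from Lemma \ref{key} and Lenzing's criterion.
\end{proof}

Write $H_{(i)}=\{\p\in\Spec R:\hgt\p\leq i\}$. Parts (1) to (4) of the next theorem are \cite[Theorem 3.3]{bird}, and part (5) is the minimality assertion from the introduction of that paper.

\begin{thm}\label{main}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$ with a canonical module.
\begin{enumerate}
\item $\lcm$ is a $d$-cotilting class, induced by $C=\Hom(T,E)$.
\item Its characteristic sequence is $(H_{(0)},H_{(1)},\dots,H_{(d-1)})$.
\item For every $i\geq 0$,
\[
[\lcm]_{(i)}=\{M:\Tor_{j}(R/(\x),M)=0\text{ for all $R$-sequences $\x$ and all $j>i$}\}.
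\]
\item Any cotilting module inducing $\lcm$ is balanced big Cohen-Macaulay.
\item $\lcm$ is the smallest cotilting class containing all balanced big Cohen-Macaulay modules.
\end{enumerate}
\end{thm}

We treat the parts separately, starting with the axioms of Definition \ref{cotilt}.

\begin{proof}[Proof of Theorem \ref{main}.(1)]
For all $M$ and $j$ we have
\[
\Ext^{j}(M,C)\simeq\Hom(\Tor_{j}(T,M),E),
\]
and $E$ is a cogenerator. Hence $\lperp{C}=\lcm$ by Proposition \ref{class}, and the injective dimension of $C$ is the flat dimension of $T$. This is at most $d$ by \eqref{duality}. It equals $d$ because, for a system of parameters $\x$, \eqref{koszul} gives $\Tor_{d}(R/(\x),T^{d})\simeq\Hom(\omega/\x\omega,E)\neq 0$.

Next, for any cardinal $\kappa$, \eqref{eval} gives
\[
C^{\kappa}\simeq\Hom(\Hom(\omega,I),E^{\kappa})\simeq\omega\otimes\Hom(I,E^{\kappa}),
\]
and $\Hom(I,E^{\kappa})$ is flat. Every system of parameters is a weak $\omega$-sequence, and hence a weak $C^{\kappa}$-sequence. So $C^{\kappa}\in\lcm=\lperp{C}$ by Proposition \ref{class}.

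Finally, let $J$ be an injective cogenerator. Then $J\in\Prod(E)$, so $\Hom(T^{h},J)\in\Prod(C)$ for each $h$. Applying $\Hom(-,J)$ to \eqref{cousin} gives the required resolution
\[
0\to\Hom(T^{d},J)\to\cdots\to\Hom(T^{0},J)\to J\to 0.\qedhere
\]
\end{proof}

It is convenient to prove the third part before the second. As in \cite{bird}, it is a dimension shift.

\begin{proof}[Proof of Theorem \ref{main}.(3)]
Let $M'$ be an $i$-th syzygy of $M$. Then $M\in[\lcm]_{(i)}$ if and only if $M'\in\lcm$. Since $\Tor_{j}(R/(\x),M')\simeq\Tor_{i+j}(R/(\x),M)$ for $j>0$, the claim follows from Proposition \ref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.(2)]
Let $\p$ have height $h$, and choose an $R$-sequence $\x$ of length $h$ over which $\p$ is minimal. If $h\leq i$, then $R/(\x)$ has projective dimension at most $i$, so it lies in $[\lcm]_{(i)}$, and $\p$ is associated to it. Conversely, suppose that $\p\in\Ass M$ with $M\in[\lcm]_{(i)}$. Then $\Tor_{h}(R/(\x),M)\simeq(0:_{M}\x)\neq 0$, so $h\leq i$ by part (3). Thus $\Ass\,[\lcm]_{(i)}=H_{(i)}$.
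\end{proof}

In \cite{apst}, a cotilting class is recovered from its characteristic sequence through the Bass numbers $\mu_{i}(\p,M)=\dim_{k(\p)}\Ext^{i}(R/\p,M)_{\p}$. This form of part (2) is not needed below, but it too can be seen without the classification.

\begin{cor}
A module $M$ lies in $\lcm$ if and only if $\mu_{i}(\p,M)=0$ for all primes $\p$ and all $i<\hgt\p$.
\end{cor}

\begin{proof}
Let $h=\hgt\p$. The \v{C}ech complex on a system of parameters of $R_{\p}$ has cohomology only in degree $h$, so it is a shifted flat resolution of the summand $T(\p)=H^{h}_{\p R_{\p}}(R_{\p})$ of $T$. Hence $\Tor_{j}(T(\p),M)\simeq H^{h-j}_{\p R_{\p}}(M_{\p})$. For any module $M$, the infimum of the $i$ with $H^{i}_{\p R_{\p}}(M_{\p})\neq 0$ equals that of the $i$ with $\mu_{i}(\p,M)\neq 0$ \cite[9.1]{24}. The stated condition is therefore equivalent to Proposition \ref{class}.(4).
\end{proof}

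The last two parts concern balanced big Cohen-Macaulay modules. The argument for (4) is a variant of Bird's, with $R/(\x)$ in place of $k$ as the test module.

\begin{proof}[Proof of Theorem \ref{main}.(4)]
Let $D$ be a cotilting module inducing $\lcm$, and let $\x$ be a system of parameters. As $D\in\lperp{D}=\lcm$, the sequence $\x$ is a weak $D$-sequence. Suppose that $D=\x D$. If $d=0$, then $D=0$, contrary to Definition \ref{cotilt}.(3). If $d>0$, then $\Ext^{j}(R/(\x),D)$ vanishes for $j=d$ by \eqref{koszul}, and for $j>d$ by the length of the Koszul complex. So $R/(\x)\in[\lcm]_{(d-1)}$. This contradicts part (2), because $\m\in\Ass R/(\x)$ has height $d$. Hence $\x$ is a $D$-sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.(5)]
By Proposition \ref{class}, the class $\lcm$ contains every balanced big Cohen-Macaulay module, and $M\oplus R$ is balanced big Cohen-Macaulay for every $M\in\lcm$. Cotilting classes are closed under summands. So any cotilting class that contains the balanced big Cohen-Macaulay modules contains $\lcm$.
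\end{proof}

\end{document}
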